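# Primc's partition identity in all affine types and at all levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Primc proved a nine-colour Rogers–Ramanujan type identity for the basic $A_2^{(1)}$-module. We extend it to every standard module of every affine Lie algebra with at least three Dynkin nodes. The cases that need a new argument are $E_6^{(1)},E_7^{(1)},E_8^{(1)},F_4^{(1)},E_6^{(2)}$. In these types we determine the adjoint Kirillov–Reshetikhin crystals of all levels explicitly, prove that they are perfect, and give one closed formula for their energy functions. The proof is uniform and uses no computer calculation.

## 1. Introduction

### 1.1 Previous results

Primc [Pr, Theorem 2.1] considered partitions coloured by the $\mathfrak{sl}_3$-crystal $B(0)\sqcup B(\theta)$, with minimal differences given by an energy function. He showed that their generating function is $1/(q;q)_\infty$. This has been extended in two directions.

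* **Level one.** Dousse and Lovejoy [DL] refined the $A_1^{(1)}$ analogue. Dousse and Konan treated $A_n^{(1)}$ [DK1] and other classical types [DK2], and showed how any perfect crystal yields a partition formula for characters. Dombos [Do] and Han [H1] treated basic modules of exceptional type. Level one perfect crystals exist in all types [BFKL].
* **Higher levels.** Dousse, Hardiman and Konan [DHK] treated $A_1^{(1)}$. Han obtained closed energy formulas and sum–product identities for the seven classical families [H2], and closed energy formulas for $D_4^{(3)}$ and $G_2^{(1)}$ [H3].

This leaves the higher levels of the *five types*
$$E_6^{(1)},\quad E_7^{(1)},\quad E_8^{(1)},\quad F_4^{(1)},\quad E_6^{(2)}.$$
For $E_6^{(1)}$ and $E_7^{(1)}$ the minuscule Kirillov–Reshetikhin (KR) crystals are perfect [Hi]; see [NS] for folding to twisted types. The adjoint KR crystal of $E_6^{(1)}$ has a model based on the diagram automorphism of order three [JS]. To my knowledge, no energy formula valid at all levels was known in any of the five types. For $E_8^{(1)}$ and $F_4^{(1)}$, no family of perfect crystals of all levels was known.

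### 1.2 The identity

Let $\mathfrak g$ be an affine Lie algebra with nodes $I=\{0,\dots,n\}$, $n\ge2$, and node $0$ as in [K]. Let $\mathfrak g_0$ be the subalgebra on the nodes $1,\dots,n$. Let $\delta$ be the null root, divided by $2$ in type $A_{2n}^{(2)}$. Put $\theta=\delta-\alpha_0$ and $h=\operatorname{ht}\delta$, where $\operatorname{ht}$ is linear and $\operatorname{ht}\alpha_i=1$.

For $k\ge1$ the set of **colours** is the $\mathfrak g_0$-crystal
$$B_k=B(0)\sqcup B(\theta)\sqcup\dots\sqcup B(k\theta).$$
Its weights are taken in the span of $\alpha_1,\dots,\alpha_n$. Let $u_j$ be the highest element of $B(j\theta)$. For $b\in B(j\theta)$ put $j(b)=j$ and $N(b)=k-j$.

The set $B_k$ is also an affine crystal (§2). Let $H$ be its energy function, normalised by $H(u_0\otimes u_0)=0$, and put $E(b,b')=H(b'\otimes b)$.

**Theorem 1.** *Let $\Lambda$ be a dominant integral weight of level $k$. There is a unique colour $g$ with $\varepsilon_i(g)=\langle\Lambda,\alpha_i^\vee\rangle$ for all $i\in I$. Let $\mathcal P_\Lambda$ be the set of finite sequences $\pi=((m_1,b_1),\dots,(m_s,b_s))$ in $\mathbb Z\times B_k$, $s\geq0$, that do not end in $(0,g)$ and satisfy*
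$$m_t-m_{t+1}\ge E(b_t,b_{t+1})\quad(1\le t\le s),\qquad (m_{s+1},b_{s+1}):=(0,g).$$
*Then*
$$\sum_{\pi\in\mathcal P_\Lambda}\ \prod_t e^{\operatorname{wt}b_t-m_t\delta}=\frac{e^{-\Lambda}\operatorname{ch}L(\Lambda)}{\prod_{r\ge1}(1-e^{-r\delta})}.\tag{1}$$
*Give the part $(m,b)$ the size $hm-\operatorname{ht}\operatorname{wt}b$, and let $|\pi|$ be the sum of the sizes. All parts have positive size, and*
$$\sum_{\pi\in\mathcal P_\Lambda}q^{|\pi|}=\frac1{(q^h;q^h)_\infty}\prod_{\alpha\in\Delta_+^\vee}\left(\frac{1-q^{\langle\Lambda+\rho,\alpha\rangle}}{1-q^{\langle\rho,\alpha\rangle}}\right)^{\operatorname{mult}\alpha},\tag{2}$$
*where $\Delta_+^\vee$ is the set of positive roots of the dual affine algebra.*

Primc's theorem is (2) for $\mathfrak g=A_2^{(1)}$ and $\Lambda=\Lambda_0$ (see §7).

### 1.3 The difference conditions in the five types

In the five types, call the neighbour of node $0$ node $1$, and call the other neighbour of node $1$ node $2$. Put $J=I\setminus\{0,1\}$. It has type $A_5,D_6,E_7,C_3,B_3$ respectively. Let $\eta$ be the highest root of $J$ having the same length as $\theta$, and put
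$$\sigma=\theta-\alpha_1,\qquad\gamma=\theta-\alpha_1-\alpha_2 .$$

We realise $B(j\theta)$ by Lakshmibai–Seshadri (LS) paths and write $\beta^t$ for a segment with velocity $\beta$ and duration $t$. An element is *$J$-highest* if it is killed by $e_i$ for all $i\in J$. We put $t_\pm=\max(\pm t,0)$. The move $X\to X'$ lowers the coordinate $X$ by one and raises $X'$ by one.

**Theorem 2.** *Let $\mathfrak g$ be of one of the five types, and let $k\ge1$.*

**(a)** *The $J$-highest elements of $B(j\theta)$ are the paths*
$$(-\theta)^R\,(-\alpha_1)^{A+D+\frac{Z+C}2}\,\alpha_1^{\frac{Z-C}2}\,\eta^{Y-C}\,(\alpha_1+\eta)^C\,\gamma^D\,\sigma^S\,\theta^P,\qquad C=\min(Y,Z),\tag{3}$$
*where $R,A,Z,S,P,Y,D\in\mathbb Z_{\ge0}$ and $R+A+Z+S+P+Y+2D=j$.*

**(b)** *For such an element put*
$$\mu=\min(A,Z,S),\qquad x=R-P+A-\mu,\qquad y=P-R+S-\mu .$$
*Then $\varphi_0=N+x_++y_-$ and $\varepsilon_0=N+y_++x_-$. If $\varphi_0>0$, then $f_0$ acts by*
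$$\begin{cases}N\to P& x\le0,\\ R\to N& y<0,\\ R\to Z& x>0,\ y\ge0,\ A=\mu,\\ A\to S& x>0,\ y\ge0,\ Z=\mu<A,\\ Z\to P& x>0,\ y\ge0,\ S<\min(A,Z).\end{cases}\tag{4}$$
*This determines $f_0$ on $B_k$, because $f_0$ commutes with $f_i$ for $i\in J$.*

**(c)** *Let $b\in B(j\theta)$ and $b'\in B(i\theta)$, and let $u_i\otimes c$ be the $\mathfrak g_0$-highest element in the component of $b'\otimes b$. Then $c$ is $J$-highest, and with $x=x(c)$, $y=y(c)$,*
$$E(b,b')=\max\bigl(j-i,\ \ y,\ \ i-j+y_++x_-\bigr).\tag{5}$$

**(d)** *$B_k$ is perfect of level $k$, and its minimal elements have weight $0$.*

Formula (5) involves only the finite-type crystals and does not depend on $k$.

**What is new.** Theorem 2, and hence Theorem 1 in the five types at arbitrary level, is the new result. In the other types Theorem 1 follows from known perfectness results by the argument of Primc and Dousse–Konan, recalled in §6. The rules (4) are modelled on the $D_4^{(3)}$ crystal of Kashiwara, Misra, Okado and Yamada [KMOY], and (5) has the same form as Han's $D_4^{(3)}$ formula [H3]. We show that this rank-two pattern governs all five types, with $Y$ and $D$ as inert coordinates.

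## 2. Results used

In $b\otimes b'$, the operator $e_i$ acts on $b$ if $\varphi_i(b)\ge\varepsilon_i(b')$, and on $b'$ otherwise. Write $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$. In finite type,
$$[V(\lambda)\otimes V(\nu):V(\lambda')]=\#\{b\in B(\nu):\operatorname{wt}b=\lambda'-\lambda,\ \varepsilon_i(b)\le\lambda_i\text{ for all }i\}.\tag{6}$$

**LS paths** [Li, Ka]. Let $\Phi$ be the orbit of $\theta$ under the finite Weyl group. Its Bruhat order is generated by $\beta\prec s_\alpha\beta$ for positive roots $\alpha$ with $\langle\beta,\alpha^\vee\rangle<0$.

The crystal $B(j\theta)$ consists of the paths $\beta_1^{t_1}\cdots\beta_r^{t_r}$ with $\beta_1\prec\dots\prec\beta_r$, $t_l>0$ and $\sum t_l=j$ that satisfy the following condition. At each break time $T=t_1+\dots+t_l$, there is a chain of covers $\beta\prec s_\alpha\beta$ from $\beta_l$ to $\beta_{l+1}$, each with $T\langle\beta,\alpha^\vee\rangle\in\mathbb Z$.

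The *$i$-height* of a path $b$ is the function $t\mapsto\langle b(t),\alpha_i^\vee\rangle$. Its minimum is $-\varepsilon_i(b)$. The operator $f_i$ applies $s_i$ to the first unit of ascent after the last minimum. The operator $e_i$ applies $s_i$ to the last unit of descent before the first minimum.

Reversing the order of the segments and negating the velocities gives an involution $b\mapsto b^\vee$ of $B(j\theta)$. It exchanges $e_i$ and $f_i$ for $i\neq0$.

**KR crystals.** The affine crystal $B_k$ is $B^{1,k}\otimes B^{n,k}$ in type $A_n^{(1)}$, $B^{1,2k}$ in type $C_n^{(1)}$, and otherwise $B^{r,k}$ with $r$ adjacent to $0$. It comes from a crystal pseudobase of a finite-dimensional module ([KMN2]; see also [BS, Theorem 3.1]), and it has the classical decomposition stated above [Ch, He]. In particular, its restriction to any two nodes is the crystal of a finite-dimensional module for the corresponding rank-two algebra.

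**Perfect crystals** [KMN1, KMN2]. Define the level of $b$ to be the level of $\varepsilon(b)=\sum\varepsilon_i(b)\Lambda_i$. It equals the level of $\varphi(b)$. A crystal $B$ coming from a pseudobase is *perfect of level $k$* if:

* (P1) $B\otimes B$ is connected;
* (P2) all weights lie in $\lambda_0-\sum_{i\ne0}\mathbb Z_{\ge0}\alpha_i$ for some weight $\lambda_0$ of multiplicity one;
* (P3) every element has level at least $k$, and each of $\varepsilon,\varphi$ maps the elements of level $k$ (the *minimal* elements) bijectively onto the dominant weights of level $k$.

Under (P1) and (P2) there is an energy function $H$ on $B\otimes B$, unique up to a constant [KMN1, §§4.2–4.3]. It is invariant under $e_i$ for $i\ne0$. The operator $e_0$ changes it by $+1$ when acting on the left factor and by $-1$ when acting on the right.

Suppose $B$ is perfect and $\varepsilon(g)=\varphi(g)=\Lambda$. The path theorem [KMN1, Proposition 4.6.4] identifies $B(\Lambda)$ with the crystal of sequences $p=\cdots\otimes b_2\otimes b_1$ having $b_t=g$ for large $t$. The weight is
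$$\operatorname{wt}p=\Lambda+\sum_t\operatorname{wt}b_t-\delta\sum_t t\,\bigl(H(b_{t+1}\otimes b_t)-H(g\otimes g)\bigr).\tag{7}$$

Outside the five types, $B_k$ is known to be perfect of level $k$, with minimal elements of weight $0$ [KMN2, FOS, Ya, KMOY].

**Lemma 3.** *Consider an irreducible $\mathfrak{sl}_3$-crystal with nodes $a,a'$, and a full $a$-string $b_0\to\dots\to b_r$ in it.*

1. *For some $t\in[0,r]$ we have $\varepsilon_{a'}(b_s)=\varepsilon_{a'}(b_0)-\min(s,t)$ and $\varphi_{a'}(b_s)=\varphi_{a'}(b_0)+(s-t)_+$.*
2. *The lowest weight of the crystal is $\operatorname{wt}b_r-\varphi_{a'}(b_r)\alpha_{a'}-\varphi_{a'}(b_0)\alpha_a$.*
3. *An element is determined by its weight and its value of $\varphi_a$.*

*Proof.* Write $b_s$ as a Gelfand–Tsetlin pattern with rows $(l_1,l_2,l_3)$, $(\kappa_1,\kappa_2)$, $(\kappa_1-s)$. Then $r=\kappa_1-\kappa_2$, and the bracketing rule gives
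$$\varphi_{a'}(b_s)=\kappa_2-l_3+(s-l_2+\kappa_2)_+ .$$
This proves (1). The weight of $b_r$ exceeds the lowest weight by $(\kappa_2-l_3)\alpha_a+(\kappa_1+\kappa_2-l_2-l_3)\alpha_{a'}$, which proves (2). The weight and $\varphi_a$ determine $\kappa_1,\kappa_2,s$, which proves (3). ∎

## 3. The $J$-components

In §§3–5, $\mathfrak g$ is of one of the five types.

### 3.1 Roots

The roots $\theta,\alpha_1,\alpha_2,\eta$ have the same length. Normalise their squared length to be $2$. Then $\Phi$ is the set of roots of squared length $2$, and $(\beta,\beta')\in\{0,\pm1\}$ for $\beta\ne\pm\beta'$ in $\Phi$.

By inspection of the five diagrams:

* $\langle\theta,\alpha_i^\vee\rangle=\delta_{i1}$ for $i\neq0$, and $\theta=2\alpha_1+3\alpha_2+\cdots$;
* $\eta$ has $\alpha_2$-coefficient $1$, and $(\eta,\alpha_2)=0$.

Thus $-\theta,\alpha_1,\alpha_2,\eta$ have the Gram matrix of $D_4$, so they are linearly independent.

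The *shape* of $\beta\in\Phi$ is its pair $(c_1,c_2)$ of coefficients of $\alpha_1$ and $\alpha_2$. We have $c_1=(\beta,\theta)$ and $2c_1-c_2=(\beta,\alpha_1)$. The roots in (3) have the following data.

| $\beta$ | $-\theta$ | $-\alpha_1$ | $\alpha_1$ | $\eta$ | $\alpha_1+\eta$ | $\gamma$ | $\sigma$ | $\theta$ |
|---|---|---|---|---|---|---|---|---|
| shape | $(-2,-3)$ | $(-1,0)$ | $(1,0)$ | $(0,1)$ | $(1,1)$ | $(1,2)$ | $(1,3)$ | $(2,3)$ |
| $(\beta,\alpha_1)$ | $-1$ | $-2$ | $2$ | $-1$ | $1$ | $0$ | $-1$ | $1$ |
| $(\beta,\alpha_2)$ | $0$ | $1$ | $-1$ | $0$ | $-1$ | $-1$ | $1$ | $0$ |

By the bound on inner products, the last six shapes are all the nonzero shapes of positive roots in $\Phi$. Put $J'=J\setminus\{2\}$. All eight roots are $J'$-dominant.

*A $J'$-dominant root in $\Phi$ of nonzero shape is determined by its shape.* Indeed, let $\beta\ne\beta'$ be two such roots of the same shape. They have the same nonzero component orthogonal to the span of $J'$, and dominant components in that span. So $(\beta,\beta')>0$, hence $(\beta,\beta')=1$. Then $\beta-\beta'$ is a root of $J'$, say a positive one, and $(\beta-\beta',\beta')=-1$. This contradicts the dominance of $\beta'$.

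The same argument applies to $J$ and a fixed $c_1\neq0$. It shows that the $J$-dominant elements of $\Phi$ are $-\theta,-\alpha_1,\eta,\sigma,\theta$.

In the Bruhat order,
$$-\theta\prec-\alpha_1\prec\{\alpha_1,\eta\}\prec\alpha_1+\eta\prec\gamma\prec\sigma\prec\theta.\tag{8}$$
Here $-\theta$ is the minimum, and each later step is a single reflection. The roots $\alpha_1$ and $\eta$ are incomparable.

**Lemma 4.** *Suppose that two roots from the table are consecutive velocities of an LS path and meet at a non-integral time. Then they are $-\alpha_1$ and $\alpha_1$. For this pair, the allowed break times are those in $\frac12\mathbb Z$.*

*Proof.* Let $\operatorname{ht}^*\beta$ be the height of $\beta^\vee$ in type $F_4^{(1)}$, and the height of $\beta$ otherwise. A simple reflection that raises $\beta\in\Phi$ raises $\operatorname{ht}^*$ by one, except for $-\alpha_i\mapsto\alpha_i$. Hence the Bruhat order is graded by $\operatorname{ht}^*\beta$ for $\beta>0$ and by $\operatorname{ht}^*\beta+1$ for $\beta<0$.

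It follows that a cover $\beta\prec s_\alpha\beta$ either has $\alpha$ simple, or is of the form $-\alpha_i\prec\alpha_{i'}$ with $i\ne i'$. In the second case $\langle\beta,\alpha^\vee\rangle=-1$.

At a non-integral time, every cover in the chain has $\langle\beta,\alpha^\vee\rangle\le-2$, so it is a simple reflection $s_i$. If $i\in J'$, it preserves the shape. If $i\in\{1,2\}$, it is $-\alpha_i\prec\alpha_i$. The shapes in the table are distinct and do not include $(0,-1)$, so only the pair $-\alpha_1,\alpha_1$ remains. This pair is a cover with pairing $-2$. ∎

### 3.2 Proof of Theorem 2(a)

A path is $J$-highest exactly when its $i$-height is nonnegative for all $i\in J$. The first velocity other than $-\theta$ of such a path is therefore $J$-dominant.

A reflection $s_\alpha$ that raises $-\alpha_1$ has $\alpha_1$ in the support of $\alpha$. Supports are connected, so it sends $-\alpha_1$ either to $\alpha_1$ or to a root with $c_2>0$. Consequently every velocity other than $-\theta$ and $-\alpha_1$ is a positive root of nonzero shape.

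We claim that all velocities are $J'$-dominant. Otherwise let $\beta$ be the first one with $(\beta,\alpha_i)<0$ for some $i\in J'$. Some earlier velocity $\tau$ has $(\tau,\alpha_i)>0$. Since $\tau$ is in the table, it is $\gamma$, $\eta$ or $\alpha_1+\eta$.

* If $\tau=\gamma$, then $\gamma\le\beta\le\theta$ in the root order. So $\beta\in\{\gamma,\sigma,\theta\}$, a contradiction.
* Otherwise $(\eta,\alpha_i)>0$ and $\beta\ge\eta$. Since $c_1(\beta)\le1$ and $\eta$ is $J$-dominant, we get $(\beta,\eta)\ge(\eta,\eta)+(\alpha_1,\eta)=1$. Then $(s_i\beta,\eta)>1$, so $s_i\beta=\eta$. This contradicts $s_i\beta>\beta\ge\eta$.

So all velocities are in the table. They occur in the order (8), and $\alpha_1$ and $\eta$ do not both occur.

Let the eight durations be $R,t_1,t_2,t_3,C,D,S,P$, so that $t_2t_3=0$. By Lemma 4, the LS condition says that $R,t_1+t_2,2t_2,t_3,C,D,S,P$ are integers. The $2$-height is nonnegative exactly when $A:=t_1-t_2-C-D\ge0$. Setting $Z=2t_2+C$ and $Y=t_3+C$ gives (3). Conversely, every path (3) satisfies these conditions. ∎

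### 3.3 Weights, duality and $1$-arrows

We assign to each element the coordinates $(R,A,Z,S,P;Y,D)$ of the highest element of its $J$-component. The operators indexed by $J$ preserve $c_1$ of the velocity at each time. In particular, $R$ and $P$ are the durations of $-\theta$ and $\theta$ in every path of the component.

Put $M=A+S$ and $w=2P+S-A-2R$. The path $c$ in (3) has
$$\operatorname{wt}c=\tfrac{M+w}2\,\theta-M\alpha_1+D(\theta-2\alpha_1-\alpha_2)+Y\eta,\qquad(\operatorname{wt}c,\theta)=w.\tag{9}$$
So knowing the weight of $c$ is equivalent to knowing $(M,w,Y,D)$.

**Lemma 5.** *The involution $\vee$ acts on coordinates by $R\leftrightarrow P$ and $A\leftrightarrow S$, fixing $Z,Y,D$.*

*Proof.* It clearly exchanges $R$ and $P$. It changes the highest weight of a $J$-component by $-w_J$, where $w_J$ is the longest element of the Weyl group of $J$.

The map $-w_J$ sends $\theta$ to $-\theta$, sends $\alpha_1$ to $-\sigma=\alpha_1-\theta$, and fixes $\eta$. It also fixes $\alpha_2$, the only simple root of $J$ not orthogonal to $\alpha_1$. By (9), it preserves $M,Y,D$ and negates $w$. Since $j$ is unchanged, the claim follows. ∎

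**Lemma 6.** *Let $c$ be the path (3).*

1. *We have $\varphi_1(c)=P+(Z-S)_+$. If $f_1c\neq0$, it is $J$-highest. It is obtained by $Z\to A$ if $Z>S$, and by $P\to S$ otherwise.*
2. *If $R=P=0$ and $1\le Z\le S$, there is a $1$-arrow from the $J$-component of $c$ to the one with coordinates $(0,A,Z-1,S-1,0;Y,D+1)$.*
3. *The top of the $1$-string through $c$ has coordinates $(0,R,0,S',P';0,0)$, where $P'=P+(S-Z)_+$ and $S'=j-R-P'$.*

*Proof.* (1) The $1$-height falls along $-\theta,-\alpha_1,\eta$. It then rises by $Z$ along $\alpha_1,\alpha_1+\eta$, is constant along $\gamma$, falls by $S$, and rises by $P$.

If $Z>S$, then $f_1$ reflects the first unit of the first ascent. This turns $\alpha_1^{1/2}$ into $(-\alpha_1)^{1/2}$ when $Z>Y$, and $(\alpha_1+\eta)^1$ into $\eta^1$ when $Z\le Y$. Both changes are $Z\to A$. If $Z\le S$, then $f_1$ turns the first unit of $\theta$ into $\sigma$.

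(2) The $2$-height rises from $0$, falls to the value $A$, and then rises by $S$. Put $t=S-Z+1$. The operator $f_2^{A+t}$ turns the first $A$ units of $-\alpha_1$ into $-\alpha_1-\alpha_2$, and the first $t$ units of $\sigma$ into $\gamma$.

Only $Z-1$ units of $\sigma$ remain, and $(-\alpha_1-\alpha_2,\alpha_1)<0$. So $f_1$ now reflects the first unit of the first ascent, as in (1).

After this, the $2$-height has minimum $-A-t+1$, attained at the end of the $\gamma$-segment. Thus $e_2^{A+t-1}$ turns the last $t-1$ units of $\gamma$ back into $\sigma$ and restores the initial segment. The result is the path (3) with the stated coordinates.

(3) Applying $e_1$ as often as possible reflects the segments $-\theta,-\alpha_1,\eta$ and the last $(S-Z)_+$ units of $\sigma$. The result has the form
$$(-\sigma)^R\,(\text{segments with }c_1=1)\,\theta^{P'}.$$
The operators $f_i$, $i\in J$, preserve this form, because $-\sigma$ is $J$-antidominant. So the $J$-lowest element of the component has this form too. Its dual is $J$-highest, and hence equals $(-\theta)^{P'}(-\alpha_1)^{S'}\sigma^R$ by (3). Now apply Lemma 5. ∎

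## 4. Proof of Theorem 2(b)

Node $0$ is not joined to $J$. So $\varepsilon_0$ and $\varphi_0$ are constant on $J$-components, and $e_0,f_0$ preserve $\varepsilon_i,\varphi_i$ for $i\in J$. In particular, $e_0$ and $f_0$ act on the set $\mathcal J$ of $J$-highest elements of $B_k$. The operator $f_0$ adds $\theta$ to the weight, and $\varepsilon_0-\varphi_0=w$.

The nodes $0,1$ form a diagram of type $A_2$. By Lemma 3(1),
$$\text{along any $i$-arrow with $i\ne0$, }\ \varphi_0\text{ weakly increases and }\varepsilon_0\text{ weakly decreases.}\tag{10}$$

**Lemma 7.** *We have $\varphi_0(u_j)=k-j$, and $f_0u_j=u_{j+1}$ for $j<k$. Every $b\in B_k$ satisfies $\varphi_0(b)\ge N(b)$ and $\varepsilon_0(b)\ge N(b)$.*

*Proof.* The weight $(k+1)\theta$ does not occur, so $u_k$ is the end of a $0$-string $b_0\to\dots\to b_{2k}$. The element $b_0$ is the lowest element of $B(k\theta)$. Thus $\varepsilon_1(b_0)=k$, $\varphi_1(b_0)=0$ and $\varepsilon_1(b_{2k})=0$.

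Lemma 3(1) therefore holds with $t=k$. So $\varepsilon_1(b_s)=0$ for $s\ge k$, and $\varphi_1(b_s)=0$ for $s\le k$. Also $\varepsilon_i(b_s)=\varphi_i(b_s)=0$ for $i\in J$. Hence $b_{k+j}$ and $b_{k-j}$ are the highest and lowest elements of $B(j\theta)$. The inequalities follow from (10). ∎

### 4.1 The candidate operator

On $\mathcal J$ we have $x+y=M-2\mu\ge0$ and $y-x=w$. Define
$$\ell=N+x_-+y_-,\qquad F=\ell+x=N+x_++y_-,\qquad G=\ell+y=N+y_++x_- .$$
For $c\in\mathcal J$, let $c^*\in\mathcal J$ be the highest element of the $J$-component of $c^\vee$. By Lemma 5, the involution $*$ exchanges $x$ with $y$ and $F$ with $G$.

Let $f$ be the map defined by (4) on $\{F>0\}$. In each case the coordinate being lowered is positive, $\mu$ and $\ell$ are unchanged, and $(x,y)$ becomes $(x-1,y+1)$. So $f$ lowers $F$ by one, raises $G$ by one, and adds $\theta$ to the weight.

The map $c\mapsto(f(c^*))^*$ on $\{G>0\}$ is inverse to $f$. Indeed, lines $1,2,3,4,5$ of (4) are undone by the duals of lines $2,1,5,4,3$ respectively. For line $3$, note that $A=\mu$ and $x+y>0$ force $S>A$. The composition in the other order follows by duality.

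Thus $f_0$ and $f$ each decompose $\mathcal J$ into $\mathfrak{sl}_2$-strings, with the same weights. An $\mathfrak{sl}_2$-character determines its string lengths. Therefore:
$$\text{on the elements of $\mathcal J$ of any fixed weight, $\varphi_0$ and $F$ have the same multiset of values.}\tag{11}$$

### 4.2 The string lengths

Put $d=\varphi_0-F=\varepsilon_0-G$. We show that $d=0$. Consider three moves $c\rightsquigarrow c'$ on $\mathcal J$:

* (i) $Z\to A$, allowed if $S<Z$ and $S\le A$;
* (ii) $P\to S$, allowed if $Z\le S$ and $P>0$;
* (iii) $(Z,S,D)\mapsto(Z-1,S-1,D+1)$, allowed if $R=P=0$ and $1\le Z\le\min(A,S)$.

Each move preserves $N$ and $y$, and raises $x$ by one. If $x(c)\ge0$, it therefore preserves $G$.

By Lemma 6 there is a $1$-arrow from the $J$-component of $c$ to that of $c'$. Dually, there is one from the component of $c'^*$ to that of $c^*$. So (10) gives $\varepsilon_0(c')\le\varepsilon_0(c)$ and $\varphi_0(c'^*)\le\varphi_0(c^*)$. Hence
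$$d(c')\le d(c)\quad\text{and}\quad d(c'^*)\le d(c^*)\qquad\text{if }c\rightsquigarrow c'\text{ and }x(c)\ge0.\tag{12}$$

We use induction on $N$. Fix $N$, and assume that $d=0$ on all elements with smaller $N$. We treat $c$ and $c^*$ together, so we may exchange them.

**Step 1: $d\ge0$.** We use induction on $R+Z+P$. If $x\le0$ then $F=N$, and if $y\le0$ then $G=N$. In both cases Lemma 7 gives $d\ge0$. Suppose now that $x,y>0$.

* If $Z>\min(A,S)$, move (i) applies to $c$ or to $c^*$.
* If $Z\le\min(A,S)$ and $P+R>0$, move (ii) applies to $c$ or to $c^*$.
* If $1\le Z\le\min(A,S)$ and $P=R=0$, move (iii) applies.

Each move lowers $R+Z+P$, so (12) gives $d\ge0$.

There remains the case $R=Z=P=0$. By (9), every other element of $\mathcal J$ of the same weight has smaller $N$, and so has $d=0$. By (11), the sum of $d$ over this weight is zero. Hence $d(c)=0$.

**Step 2: $d=0$ if $x\le0$ or $y\le0$.** Fix a weight. By (11), the value $N$ is taken equally often by $\varphi_0$ and by $F$.

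On elements with smaller $N$ the two functions agree. On elements with larger $N$ neither takes this value, by Lemma 7. On the remaining elements, $\varphi_0\ge F\ge N$ by Step 1. So $F=N$ implies $\varphi_0=N$. This settles $x\le0$. The same argument with $\varepsilon_0$ and $G$ settles $y\le0$.

**Step 3: $d=0$ if $x,y>0$.** We use induction on $M$.

If $Z<\max(A,S)$, we may assume $Z<S$. Then $c$ is the result of a move (ii). If $Z\ge\max(A,S)$, then $|A-S|=x+y>0$, and we may assume $A>S$. Then $c$ is the result of a move (i).

In both cases the source of the move has smaller $M$ and has $x\ge0$. So (12) gives $d(c)\le0$ and $d(c^*)\le0$. With Step 1, this completes the induction.

We have proved that $\varphi_0=F$ and $\varepsilon_0=G$.

### 4.3 The operator $f_0$

Let $c\in\mathcal J$. We compute the lowest weight of its $\{0,1\}$-component. Put
$$Z_1=\min(Z,S),\qquad A_1=A+Z-Z_1,\qquad S_1=S+P,\qquad T=(R+Z_1-S_1)_+ .$$
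By Lemma 6(1), the bottom of the $1$-string through $c$ is $c_{\rm bot}=(R,A_1,Z_1,S_1,0;Y,D)\in\mathcal J$. Lemma 6(3) gives the coordinates of the top $c_{\rm top}$. By §4.2,
$$\varphi_0(c_{\rm top})=N+T,\qquad\varphi_0(c_{\rm bot})=N+R+A_1-\min(A_1,Z_1,S_1-R).$$

By Lemma 3(2), the lowest weight is $\operatorname{wt}c_{\rm bot}+\varphi_0(c_{\rm bot})\theta-\varphi_0(c_{\rm top})\alpha_1$. In the parameters of (9) it has the same $Y$ and $D$ as $c$, and
$$M_{\rm low}=A_1+S_1+N+T=k-Y-2D-U_1,$$
$$\tfrac12(M_{\rm low}-w_{\rm low})=T+\min(A_1,Z_1,S_1-R)=U_2,$$
where
$$U_1=\min(R+Z,\,R+S,\,P+S),\qquad U_2=\min(Z,\,S,\,A+Z+R-U_1).$$

The set $\mathcal J$ is stable under $f_0$ and $f_1$, so the lowest element of the component lies in $\mathcal J$. It has $\varphi_1=F=0$, which forces $P=N=R=0$. It is therefore determined by its weight. Consequently, *elements of $\mathcal J$ with the same $(Y,D,U_1,U_2)$ lie in the same $\{0,1\}$-component.*

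The map $f$ preserves $U_1$ and $U_2$. Indeed, the following expressions hold both before and after the move, and are unchanged by it.

| move | inequalities before the move | $U_1$ | $U_2$ |
|---|---|---|---|
| $N\to P$ | $R\le P$ | $R+\min(Z,S)$ | $\min(Z,S,A+(Z-S)_+)$ |
| $R\to N$ | $P+S<R+\mu$ | $P+S$ | $\min(Z,S)$ |
| $R\to Z$ | $R>P,\ A\le Z,\ R+A\le P+S$ | $\min(R+Z,P+S)$ | $\min(S,A+Z+R-U_1)$ |
| $A\to S$ | $Z\le S,\ Z<A,\ R+Z\le P+S$ | $R+Z$ | $Z$ |
| $Z\to P$ | $S<\min(A,Z),\ R\le P$ | $R+S$ | $S$ |

So $fc$ and $f_0c$ lie in the same $\{0,1\}$-component. They have the same weight and the same $\varphi_0$. By Lemma 3(3) they are equal. ∎

## 5. Energy and perfectness

### 5.1 Proof of Theorem 2(c)

Along a $0$-string, $\ell$ is constant. At most one of $x,y$ is negative, so
$$N=\min(\ell,\varphi_0,\varepsilon_0).\tag{13}$$

Every classical component of $B_k\otimes B_k$ has a highest element $u_i\otimes c$. Here $c$ is $J$-highest, because $\varphi_l(u_i)=0$ for $l\in J$. Below, $j,N,F,G,\ell,x,y$ refer to $c$. Put $s=(G-k+i)_+$ and $c'=e_0^sc$.

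Since $\varphi_0(u_i)=k-i$, repeated application of $e_0$ acts $s$ times on the right factor and then $i$ times on the left. This gives $u_0\otimes c'$. Classical operators lead from there to $u_0\otimes u_{j(c')}$. Then $j(c')$ applications of $e_0$, all on the right, give $u_0\otimes u_0$.

This proves (P1), and (P2) is clear with $\lambda_0=k\theta$. So $H$ exists, and the same route gives
$$H(u_i\otimes c)=s-i+j(c').$$
Since $G-k+i=i-j+y_++x_-$, we must show that this equals $\max(j-i,\ y,\ G-k+i)$.

If $G\le k-i$, then $s=0$ and $H=j-i$. Moreover $j-i=k-i-N\ge G-N\ge y_+$ and $G-k+i\le0$. So the formula holds.

If $G>k-i$, then $\varepsilon_0(c')=k-i$ and $\varphi_0(c')=F+G-k+i$. By (13),
$$H=G-N(c')=\max(y,\ k-i-F,\ G-k+i).$$
Again by (13),
$$j-i=\max(k-i-\ell,\ k-i-F,\ k-i-G).$$
Here $k-i-\ell<y$ and $k-i-G<G-k+i$. So replacing $k-i-F$ by $j-i$ does not change the maximum that gives $H$. ∎

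### 5.2 Proof of Theorem 2(d)

It remains to prove (P3). The canonical central element is $\alpha_0^\vee+\theta^\vee$.

**The lower bound.** Let $b\in B(j\theta)$. Define $\mathfrak g_0$-weights $\lambda,\lambda'$ by $\lambda_i=\varepsilon_i(b)$ and $\lambda'_i=\varphi_i(b)$ for $i\ne0$.

By (6), $V(\lambda')\subset V(\lambda)\otimes V(j\theta)$. Equivalently, $V(j\theta)\subset V(\lambda')\otimes V(\lambda)^*$. So $\lambda'-j\theta$ is a weight of $V(\lambda)$. Pairing with $\theta$ gives
$$2j\le(\lambda+\lambda',\theta).\tag{14}$$
With Lemma 7 we obtain
$$2\operatorname{level}(b)=\varepsilon_0(b)+\varphi_0(b)+(\lambda+\lambda',\theta)\ge2N+2j=2k.$$

Suppose equality holds. Then $\varepsilon_0(b)=\varphi_0(b)=k-j$ and $(\lambda,\theta)=(\lambda',\theta)=j$. Thus $s_\theta\lambda'=\lambda'-j\theta$ is a weight of $V(\lambda)$, so $\lambda'\le\lambda$. The same classical argument applied to $b^\vee$ gives $\lambda\le\lambda'$. Hence minimal elements have weight $0$, and $\varepsilon=\varphi$ on them.

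**Uniqueness.** Let $\Lambda$ be dominant of level $k$, with classical part $\lambda$. Put $j=(\lambda,\theta)\le k$. By the above, an element with $\varepsilon=\Lambda$ must lie in $B(j\theta)$ and have weight $0$.

Apply (6) twice. The number of $b\in B(j\theta)$ of weight $0$ with $\varepsilon_i(b)\le\lambda_i$ for $i\ne0$ equals the number of $v$ in the crystal of $V(\lambda)^*$ of weight $j\theta-\lambda$ with $\varepsilon_i(v)\le\lambda_i$.

The weight $j\theta-\lambda=-s_\theta\lambda$ is extremal. So there is exactly one $v$ of this weight, and it has $\varepsilon_i(v)=(\lambda_i-j\delta_{i1})_+\le\lambda_i$. Hence there is exactly one such $b$. By (14) applied to $b$, it has $\varepsilon_i(b)=\lambda_i$ for all $i\ne0$.

**Existence.** We must show that this $b$ has $\varepsilon_0(b)=k-j$. By uniqueness, $b^\vee=b$. So its coordinates satisfy $R=P$ and $A=S$, and $x=y=(A-Z)_+$. By part (b), it suffices to prove that $A\le Z$.

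Put $\xi=\theta-2\alpha_1$. This weight is $J$-dominant, and
$$w_J\xi=-\xi,\qquad(\xi,\xi)=6,\qquad(\xi,\alpha_2)=(\xi,\eta)=2.$$
By (9), the $J$-component of $b$ has highest weight $\nu=A\xi+D(\xi-\alpha_2)+Y\eta$.

Apply (6) to the Levi subalgebra on $J$. The element $b$ shows that $V_J(\nu)\subset V_J(\lambda)\otimes V_J(\lambda)^*$. So $\lambda-w_J\lambda-\nu$ is a sum of simple roots of $J$. Pairing with $\xi/2$ gives
$$3A+2D+Y\le(\lambda,\xi)=j-2\lambda_1 .$$
The path $b$ begins with $(-\theta)^R$, so $\lambda_1=\varepsilon_1(b)\ge R$. Since $j=2R+2A+Z+Y+2D$, we conclude that $A\le Z$. ∎

## 6. Proof of Theorem 1

By Theorem 2(d) and the results quoted in §2, $B_k$ is perfect of level $k$ in every type, and its minimal elements have weight $0$. So $g$ exists, is unique, and satisfies $\varphi(g)=\Lambda$.

We first show that $H(g\otimes g)=0$. Let $g'$ be another minimal element. Consider the path with $b_1=\dots=b_T=g'$ and $b_t=g$ for $t>T$. By (7), its weight is
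$$\Lambda-\Bigl(\tbinom T2\bigl(H(g'\otimes g')-H(g\otimes g)\bigr)+O(T)\Bigr)\delta .$$
This is a weight of $L(\Lambda)$ for every $T$, so $H(g'\otimes g')\ge H(g\otimes g)$. By symmetry, equality holds. Taking $g'=u_0$, the minimal element for $k\Lambda_0$, gives the claim.

Extend $\pi\in\mathcal P_\Lambda$ by infinitely many parts $(0,g)$, and put
$$d_t=m_t-m_{t+1}-E(b_t,b_{t+1}).$$
Then $\pi\mapsto((b_t),(d_t))$ is a bijection onto the pairs consisting of a path and a finitely supported sequence of nonnegative integers. Moreover,
$$\sum_t m_t=\sum_t t\,H(b_{t+1}\otimes b_t)+\sum_t t\,d_t .$$
Together with (7), this proves (1). Setting $e^{-\alpha_i}=q$ for all $i$ and using Lepowsky's product formula [K, §10.10] gives (2).

It remains to prove that the sizes are positive. Let $p_t=\cdots\otimes b_{t+1}\otimes b_t$. By (7),
$$m_t\delta-\operatorname{wt}b_t=(\operatorname{wt}p_{t+1}-\operatorname{wt}p_t)+\delta\sum_{r\ge t}d_r .$$
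Obtain $p_t=p_{t+1}\otimes b_t$ from the constant path by lowering operators. The bracket is the sum of the $\alpha_i$ over those operators $f_i$ that act on the rightmost factor. The first operator applied acts there, since $\varphi(g)=\varepsilon(g)$.

So the size is positive unless $p_t$ is constant and $d_r=0$ for all $r\ge t$. In that case every part from position $t$ on equals $(0,g)$, which is excluded for $t\le s$. ∎

## 7. Examples

**Type $A_n^{(1)}$ and Primc's matrix.** Formula (5) also holds in type $A_n^{(1)}$, with simpler $x$ and $y$. An element of $B^{1,k}\otimes B^{n,k}$ is a pair $(p,p')$ of vectors in $\mathbb Z_{\ge0}^{\,\mathbb Z/(n+1)}$, each with sum $k$. Its weight is $\nu=p-p'$, and the tensor product rule gives
$$N=\min(p_1,p_1'),\qquad\varepsilon_0=p_1+(p_0'-p_0)_+,\qquad\varphi_0=p_1'+(p_0-p_0')_+ .$$
Put $x=\max(-\nu_1,\nu_0)$ and $y=\max(\nu_1,-\nu_0)$. Then $x+y\ge0$, and the formulas for $\varphi_0,\varepsilon_0$ in Theorem 2(b) hold. The operator $f_0$ sends $(x,y)$ to $(x-1,y+1)$, and $f_0u_j=u_{j+1}$. These are the only facts used in the computation of $H$ in §5.1, so (5) follows.

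For $n=2$ and $k=1$ this is Primc's crystal with his normalisation, so $E$ is his matrix and the sizes are his (2.1). For $\Lambda=\Lambda_0$, the colour $g$ is his colour $4$, and the condition on the last part is $m_s\ge1$. By [Pr, §3], $\mathcal P_{\Lambda_0}$ is then his partition ideal $\mathcal P_{\mathcal D}$. In general, Theorem 1 imposes conditions on consecutive parts only, as in [DK2, DHK].

**Vacuum modules in types $A,D,E$.** Let $\mathfrak g$ be untwisted and simply laced, and let $\Lambda=k\Lambda_0$. The number of positive roots of $\mathfrak g_0$ of height $t$ equals the number of exponents $e\ge t$, and the exponents are symmetric under $e\mapsto h-e$. Hence (2) becomes
$$\sum_{\pi\in\mathcal P_{k\Lambda_0}}q^{|\pi|}=\frac1{(q^h;q^h)_\infty}\prod_{e}\left(\frac1{(q^e;q^h)_\infty}\prod_{s=1}^{k-1}\frac1{(q^{e+s};q^{h+k})_\infty}\right),$$
where $e$ runs over the exponents of $\mathfrak g_0$. For $A_2^{(1)}$ and $k=1$ this is $1/(q;q)_\infty$, which is Primc's theorem.

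For $E_8^{(1)}$ and $k=2$ there are $1+248+27000$ colours, and the differences (5) lie in $\{0,\dots,4\}$. The identity reads
$$\sum_{\pi\in\mathcal P_{2\Lambda_0}}q^{|\pi|}=\prod_{\substack{r\ge1\\ r\equiv0,\pm1,\pm7,\pm11,\pm13\ (\mathrm{mod}\ 30)}}\frac1{1-q^r}\ \ \prod_{\substack{r\ge1\\ r\equiv\pm2,\pm8,\pm12,\pm14\ (\mathrm{mod}\ 32)}}\frac1{1-q^r}.$$
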